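\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\Qpre}{Q_{\mathrm{pre}}}
\newcommand{\Qpost}{Q_{\mathrm{post}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}

\title{Optimal Boundedness Conditions for Weighted Pushdown Systems\\ with Indexed Weight Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a weighted pushdown system over an indexed semiring, the weight of a computation lies in a domain that depends on its stack signature. Minamide proved that the backward reachability analysis of such a system terminates if addition is idempotent and the domains for popping one symbol are bounded. His forward analysis needs a further assumption on the weights.

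We determine exactly which domains must be bounded. Fix a pushdown system, a regular set of reachability questions, and any set of signatures. Either one fixed procedure answers the questions over all indexed semirings bounded at these signatures, idempotent or not, or no algorithm based on semiring operations and equality tests does so. For finite sets of signatures, it is decidable which case holds. We also describe explicitly the sets that work for all pushdown systems, in both directions, and obtain a forward analysis that does not decompose weights.
\end{abstract}

\section{Introduction}
Weighted pushdown systems reduce many analyses of recursive programs to one task: adding up the weights of all computations between given configurations~\cite{RSJM}. The usual saturation procedure terminates when the weights form a bounded idempotent semiring. Minamide~\cite{Min} showed that much less is needed. A computation that pops $u$ and pushes $v$ has the \emph{stack signature} $u/v$, and he places its weight in a separate domain $D_{u/v}$. His main theorem says that backward saturation terminates and is correct if addition is idempotent and the domains $D_{\gamma/\eps}$ are bounded. This hypothesis is called \emph{local boundedness}.

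The theorem leaves two questions. The first is whether local boundedness is the right hypothesis. Other domains might serve as well, and for a particular system or question a better algorithm might need fewer of them. The second concerns forward analysis. Minamide observes that the standard forward procedure extends to indexed semirings if the weight of each push rule can be split into two factors, and that three of his four applications lack this property.

We answer both questions. Call a computation \emph{reducible} if its weight is absorbed by the weights of earlier computations with the same states and signature. A computation with a reducible factor is reducible. Our \emph{pruning procedure} collects reducible computations until, for each question asked, only finitely many computations avoid them. It applies to backward, forward and point-to-point questions, and it does not need idempotence.

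The main result, Theorem~\ref{thm:main}, is that no weaker boundedness hypothesis can serve any other algorithm. For a set $\Sigma$ of signatures, we give a condition on the unweighted system under which pruning terminates whenever the domains indexed by $\Sigma$ are bounded. The procedure is not told what $\Sigma$ is. If the condition fails, then no algorithm using semiring operations and equality tests succeeds, even if these domains are finite and addition is idempotent. The condition is decidable for finite $\Sigma$.

We then find the sets $\Sigma$ that work for all pushdown systems. This turns Minamide's theorem into an equivalence (Theorem~\ref{thm:back}) and gives its forward counterpart (Theorem~\ref{thm:forw}). For example, fix any $k\ge1$. Boundedness of the domains $D_{\gamma/\gamma}$ and of the domains $D_{u/\eps}$ with $|u|=k$ suffices in both directions. Over a locally bounded idempotent semiring, forward analysis is always possible exactly when every element of every $D_{\gamma/\gamma}$ is stable.

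Section~\ref{sec:prelim} recalls the framework, and Section~\ref{sec:red} introduces reducible computations and the pruning procedure. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:all} treats conditions that do not depend on the system, and Section~\ref{sec:app} applies them to forward analysis. We end with related work and open problems. Routine facts about computations and the decidability proof are in the appendices.

\section{Indexed Semirings and Weighted Pushdown Systems}\label{sec:prelim}
We recall the definitions of~\cite{Min}, dropping idempotence, and collect some facts about computations.

\subsection{Weights and Their Sums}
Let $\Gamma$ be a finite nonempty alphabet. A \emph{signature} is a pair $u/v$ of words over $\Gamma$. With an absorbing element $\top$, the signatures form a monoid with unit $\eps/\eps$ under
\[
u/v\cdot u'/v'=\begin{cases}u/v'x&\text{if }v=u'x,\\ ux/v'&\text{if }u'=vx,\\ \top&\text{otherwise.}\end{cases}
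\]

\begin{defi}
An \emph{indexed semiring} $\cS$ consists of a commutative monoid $\tup{D_\sigma,\oplus,0}$ for each element $\sigma$ of this monoid, multiplications $\otimes:D_\sigma\times D_{\sigma'}\to D_{\sigma\cdot\sigma'}$, and a unit $1\in D_{\eps/\eps}$. Multiplication is associative, distributes over $\oplus$, and is annihilated by $0$.

A domain is \emph{bounded} if it has no infinite sequence with $a_{i+1}=a_i\oplus b_i\ne a_i$. It has \emph{height} at most $h$ if every such sequence has at most $h$ steps. For a set $\Sigma$ of signatures, $\cS$ is \emph{$\Sigma$-bounded} if $D_\sigma$ is bounded for all $\sigma\in\Sigma$.
\end{defi}

If addition is idempotent, we write $a\sqsubseteq b$ for $a\oplus b=b$. Boundedness is then the ascending chain condition. Local boundedness is the case $\Sigma=\{\gamma/\eps\mid\gamma\in\Gamma\}$.

A pushdown system $\cP=\tup{P,\Gamma,\Delta}$ has finite sets of states and rules. Each rule has a form $\tup{p,\gamma}\hookrightarrow\tup{q,w}$ and the signature $\gamma/w$. Distinct rules may have the same form. Throughout, $m\ge1$ is an upper bound on $|w|$ for all rules. A \emph{weighting} over $\cS$ gives each rule $r$ a weight $\wt(r)\in D_{\sig(r)}$.

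A \emph{computation} is a nonempty word $\pi$ over $\Delta$ in which consecutive states match and the product $\sig(\pi)$ of the signatures is not $\top$. Thus $\sig(\pi)=u/v$ means that $\pi$ can be run on the stack $u$, consumes every symbol of $u$, and leaves $v$. The \emph{type} of $\pi$ is $(p,\sig(\pi),q)$, where $p$ and $q$ are its first and last states. Its weight $\wt(\pi)$ is the product of the weights of its rules. The weight of a finite set of computations of one type is the sum of their weights.

\begin{defi}
A set $K$ of computations of one type is \emph{summable} if it has a finite subset $K_0$ such that all finite $K'$ with $K_0\subseteq K'\subseteq K$ have the same weight. This weight is the \emph{sum} of $K$. If the set of all computations of type $\tau$ is summable, we say that $\delta(\tau)$ \emph{exists} and let $\delta(\tau)$ be its sum.
\end{defi}

A \emph{query} is a finite union of sets of types $\{(p,u/v,q)\mid u\in U,\ v\in V\}$ with $U\subseteq\Gamma^+$ and $V\subseteq\Gamma^*$ regular. Reachability analysis asks for $\delta(\tau)$ for all $\tau$ in a query. The backward query $\Qpre$ consists of all types $(p,u/\eps,q)$, and the forward query $\Qpost$ of all types $(p,\gamma/v,q)$.

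The saturation procedure keeps a table $E(p,\gamma,q)\in D_{\gamma/\eps}$, initially zero. A \emph{step} chooses a rule $r$ of the form $\tup{p,\gamma}\hookrightarrow\tup{p_0,\gamma_1\cdots\gamma_j}$ and states $p_1,\dots,p_j$, and adds
\begin{equation}\label{eq:step}
\wt(r)\otimes E(p_0,\gamma_1,p_1)\otimes\cdots\otimes E(p_{j-1},\gamma_j,p_j)
\end{equation}
to $E(p,\gamma,p_j)$. Saturation \emph{terminates} if there is no infinite sequence of steps that all change the table. The main theorem of~\cite[Section~5.2]{Min} states that, over a locally bounded idempotent indexed semiring, saturation terminates with $E(p,\gamma,q)=\delta(p,\gamma/\eps,q)$.

\subsection{Factorizations of Computations}
A \emph{pop computation} has a signature $\gamma/\eps$, and a \emph{level computation} has a signature $\gamma/\beta$, where $\gamma,\beta\in\Gamma$. A \emph{stair} is a computation $r\rho$ in which the rule $r$ has a signature $\gamma/x\beta y$ and $\rho$ has the signature $x/\eps$ ($\rho$ is empty if $x=\eps$). The stair has the signature $\gamma/\beta y$. The next two lemmas are proved in Appendix~\ref{app:comp}.

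\begin{lem}\label{lem:fact}\mbox{}
\begin{enumerate}
\item A computation of signature $\gamma_1\cdots\gamma_j/v$ factors uniquely into computations of signatures $\gamma_1/\eps,\dots,\gamma_{j-1}/\eps,\gamma_j/v$.
\item A pop computation factors uniquely into its first rule and one pop computation for each symbol pushed by that rule.
\item A computation of signature $\gamma/v$ with $v\ne\eps$ factors uniquely into stairs. It is level if and only if all these stairs are level.
\end{enumerate}
\end{lem}

The pop computations in (2) are the \emph{children} of the given one. Its \emph{depth} is $0$ if it has no children, and otherwise one more than their largest depth. There are finitely many pop computations of each depth.

Factors are always contiguous and nonempty. A computation \emph{avoids} a set $F$ if none of its factors is in $F$. A finite set $F$ of computations \emph{prunes} a query $Q$ if, for each $\tau\in Q$, only finitely many computations of type $\tau$ avoid $F$.

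\begin{lem}\label{lem:test}
A finite set $F$ prunes $Q$ if and only if there is a common bound on the lengths of the level factors of the computations that avoid $F$ and have types in $Q$. This property is decidable. When it holds, the computations of a given type in $Q$ that avoid $F$ can be listed effectively.
\end{lem}

\section{Reducible Computations}\label{sec:red}
We associate a factor-closed set of computations with every weighting, and a weighting with every factor-closed set. The first construction gives our algorithm and the second gives our lower bounds.

\subsection{The Pruning Procedure}
Fix a weighting. Order the words over $\Delta$ first by length and then lexicographically. This order $\prec$ is preserved by concatenation on either side.

\begin{defi}
Let $s(\pi)$ be the weight of the set of computations $\pi'\prec\pi$ that have the same type as $\pi$. We call $\pi$ \emph{reducible} if $s(\pi)\oplus\wt(\pi)=s(\pi)$. The set of irreducible computations is denoted by $\Irr$.
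\end{defi}

\begin{lem}\label{lem:irr}\mbox{}
\begin{enumerate}
\item $\Irr$ is closed under taking factors.
\item A summable set contains only finitely many irreducible computations.
\item If only finitely many computations of type $\tau$ are irreducible, then $\delta(\tau)$ exists. It is the weight of any finite set of computations of type $\tau$ that contains the irreducible ones.
\item If $D_\sigma$ is bounded, each type $(p,\sigma,q)$ has finitely many irreducible computations. If $D_\sigma$ has height at most $h$, there are at most $h$ of them.
\end{enumerate}
\end{lem}
\begin{proof}
Note that $a\oplus b=a$ implies $(a\oplus c)\oplus b=a\oplus c$. So $\pi$ is reducible as soon as its weight is absorbed by the weight of some set of earlier computations of its type.

(1) Let $\pi=\alpha\rho\omega$ with $\rho$ reducible, and give the empty word the weight $1$. As $\rho'$ ranges over the earlier computations of the type of $\rho$, the words $\alpha\rho'\omega$ are distinct computations that precede $\pi$ and have its type. Their total weight is $\wt(\alpha)\otimes s(\rho)\otimes\wt(\omega)$, which absorbs $\wt(\pi)$ by distributivity.

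(2) Let $K_0$ witness the summability of $K$. Its weight absorbs that of every member of $K\setminus K_0$. Hence every member of $K$ that comes after all of $K_0$ is reducible.

For (3) and (4), list the computations of the type as $\pi_1\prec\pi_2\prec\cdots$, and let $s_i$ be the weight of the first $i$ of them. Then $s_i\ne s_{i-1}$ exactly when $\pi_i$ is irreducible, which proves (4). If $K$ contains all irreducible $\pi_i$, induction shows that $K\cap\{\pi_1,\dots,\pi_i\}$ has weight $s_i$. This proves (3).
\end{proof}

The \emph{pruning procedure} for a query $Q$ does the following for $n=1,2,\dots$.
\begin{itemize}
\item Compute the set $F_n$ of reducible computations of length at most $n$.
\item If $F_n$ prunes $Q$, stop and return $F_n$.
\end{itemize}
The answer for $\tau\in Q$ is the weight of the finite set of computations of type $\tau$ that avoid $F_n$. By Lemma~\ref{lem:test}, all of this is effective, given the semiring operations and equality.

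Call a factor-closed set $I$ of computations \emph{thin} for $Q$ if some finite set disjoint from $I$ prunes $Q$.

\begin{prop}\label{prop:prune}
The pruning procedure stops if and only if $\Irr$ is thin for $Q$. In that case, $\delta(\tau)$ exists and equals the answer of the procedure for every $\tau\in Q$.
\end{prop}
\begin{proof}
Every finite set of reducible computations lies in some $F_n$, and a finite superset of a pruning set prunes. This gives the first claim. Irreducible computations avoid $F_n$ by Lemma~\ref{lem:irr}(1), so the second claim follows from Lemma~\ref{lem:irr}(3).
\end{proof}

\begin{lem}\label{lem:core}
Let $I$ be factor-closed.
\begin{enumerate}
\item If $I$ has finitely many pop computations, it is thin for $\Qpre$.
\item If $I$ has finitely many level computations, it is thin for every query.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $d$ exceed the depths of the pop computations in $I$, and let $F$ consist of all pop computations of depth $d$. Those that avoid $F$ have depth less than $d$. By Lemma~\ref{lem:fact}(1), $F$ prunes $\Qpre$.

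(2) Let $L$ bound the lengths of the level computations in $I$. A pop computation is a single rule or a level computation followed by a rule. Hence $I$ has finitely many, and we can choose $F$ as in (1). The stairs that avoid $F$ have length at most some $e$. Add to $F$ all level computations with length in $(L,L+e]$. A level computation that avoids the enlarged set has length at most $L$: otherwise its shortest prefix of whole stairs that is longer than $L$ would belong to the set. Now apply Lemma~\ref{lem:test}.
\end{proof}

\subsection{Semirings of Computations}
Let $I$ be factor-closed, and put $I^1=I\cup\{\eps\}$, where the empty word has the signature $\eps/\eps$. We define an idempotent indexed semiring $\cS_I$. Its domain $D_\sigma$ consists of the finite sets of words in $I^1$ that have the signature $\sigma$, and
\[
A\oplus B=A\cup B,\qquad A\otimes B=AB\cap I^1,\qquad 0=\varnothing,\qquad 1=\{\eps\}.
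\]
Because $I$ is factor-closed, both bracketings of a triple product equal $ABC\cap I^1$. The other axioms are immediate. We always use $\cS_I$ with the weighting $\wt(r)=\{r\}\cap I$. Then $\wt(\pi)=\{\pi\}\cap I$. So $\delta(\tau)$ exists if and only if $I$ has finitely many members of type $\tau$, and it is then the set of these members.

Call $I$ \emph{$\Sigma$-finite} if it has finitely many members of each signature in $\Sigma$. In that case the domains of $\cS_I$ indexed by $\Sigma$ are finite.

\section{Reachability Analysis under an Optimal Boundedness Condition}\label{sec:main}
We now characterize the boundedness hypotheses under which a query can be answered.

\subsection{Unavoidable Sets of Signatures}
A \emph{term} is an expression built from $0$, $1$ and the rule weights by $\oplus$ and $\otimes$. A \emph{generic algorithm} is a deterministic algorithm that accesses the weighting only by asking whether two terms have equal values. It may depend arbitrarily on $\cP$, $Q$ and $\Sigma$. It \emph{answers} $Q$ on a weighting if it stops, $\delta$ exists on $Q$, and the output determines for each $\tau\in Q$ a term with value $\delta(\tau)$. Saturation and pruning are generic algorithms.

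\begin{defi}
For a function $B:\Sigma\to\mathbb N$, let $F_{B,n}$ be the set of computations $\rho$ with
\[ \sig(\rho)\in\Sigma\quad\text{and}\quad B(\sig(\rho))<|\rho|\le n. \]
We call $\Sigma$ \emph{unavoidable} for $Q$ in $\cP$ if for every $B$ there is an $n$ such that $F_{B,n}$ prunes $Q$.
\end{defi}

This is a property of the unweighted system.

\begin{thm}\label{thm:main}
For a pushdown system $\cP$, a query $Q$ and any set $\Sigma$ of signatures, the following are equivalent.
\begin{enumerate}
\item $\Sigma$ is unavoidable for $Q$ in $\cP$.
\item The pruning procedure answers $Q$ on every weighting over a $\Sigma$-bounded indexed semiring.
\item Some generic algorithm answers $Q$ on every weighting over an idempotent indexed semiring in which $D_\sigma$ is finite for all $\sigma\in\Sigma$.
\end{enumerate}
Given $\cP$, $Q$ and a finite set $\Sigma$, it is decidable whether these conditions hold.
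\end{thm}

An example shows both sides of the alternative.

\begin{exa}\label{exa:two}
Take one state and rules $r_1,\dots,r_5$ with the signatures $a/b$, $b/b$, $b/c$, $c/c$, $c/\eps$. We omit the state from types and ask for $\delta(a/\eps)$. The relevant computations are $r_1r_2^ir_3r_4^jr_5$.

The set $\{a/b,\ c/\eps\}$ is unavoidable, because for each $t$ all but finitely many of these computations contain $r_1r_2^t$ or $r_4^tr_5$. So pruning succeeds whenever these two domains are bounded. Saturation from either end can fail. Indeed, let $I$ consist of the computations that avoid $r_1r_2^2$ and $r_4^2r_5$. The two domains are finite in $\cS_I$, but neither $\delta(b/\eps)$ nor $\delta(a/c)$ exists.

The set $\{a/c,\ b/\eps,\ a/\eps\}$ is not unavoidable, because for $i,j\ge n$ every factor with one of these signatures is longer than $n$. If these three domains are bounded, then $\delta(a/\eps)$ always exists, but no generic algorithm always finds it.
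\end{exa}

The equivalence rests on two lemmas.

\begin{lem}\label{lem:thin}
$\Sigma$ is unavoidable for $Q$ if and only if every $\Sigma$-finite factor-closed set is thin for $Q$.
\end{lem}
\begin{proof}
Suppose that $\Sigma$ is unavoidable and $I$ is $\Sigma$-finite. Let $B(\sigma)$ bound the lengths of the members of $I$ of signature $\sigma$. Every $F_{B,n}$ is disjoint from $I$, and one of them prunes $Q$.

Conversely, given $B$, let $I_B$ consist of the computations that avoid $F_{B,n}$ for all $n$. This set is factor-closed and $\Sigma$-finite. Let $F$ be a finite set that is disjoint from $I_B$ and prunes $Q$, and let $n$ bound the lengths of its members. Each member of $F$ has a factor in $F_{B,n}$. So a computation that avoids $F_{B,n}$ avoids $F$, and $F_{B,n}$ prunes $Q$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $I$ be factor-closed and not thin for $Q$. For every generic algorithm there is a factor-closed $J\supseteq I$, with $J\setminus I$ finite, such that the algorithm does not answer $Q$ over $\cS_J$.
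\end{lem}
\begin{proof}
For a term $t$, let $\mon(t)\subseteq\Delta^*$ be the finite set of words obtained by multiplying it out. For every factor-closed $J$, the value of $t$ in $\cS_J$ is $\mon(t)\cap J^1$.

If the algorithm does not answer $Q$ over $\cS_I$, take $J=I$. Otherwise it makes finitely many tests. Let $n$ bound the lengths of the words in $\mon(t)$ for all tested terms $t$. The computations of length at most $n$ outside $I$ do not prune $Q$. Hence some $\tau\in Q$ has infinitely many computations whose factors of length at most $n$ all lie in $I$. Choose such a computation $\pi$ outside $\mon(t_\tau)$, where $t_\tau$ is the term that the output gives for $\tau$.

Let $J$ consist of $I$ and the factors of $\pi$. The sets $I$ and $J$ have the same words of length at most $n$. Thus all tests have the same outcomes over $\cS_J$, and the output is the same. The value of $t_\tau$ does not contain $\pi$, whereas $\delta(\tau)$ in $\cS_J$ does.
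\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). Over a $\Sigma$-bounded semiring, $\Irr$ is factor-closed and $\Sigma$-finite by Lemma~\ref{lem:irr}. So (2) follows from Lemma~\ref{lem:thin} and Proposition~\ref{prop:prune}. Finite idempotent domains are bounded, so (2) implies (3). If (1) fails, Lemma~\ref{lem:thin} gives a $\Sigma$-finite set $I$ that is not thin. The sets $J$ of Lemma~\ref{lem:lower} are also $\Sigma$-finite, so (3) fails. Decidability is proved in Appendix~\ref{app:dec}.
\end{proof}

\subsection{Scope of the Lower Bound}
Pruning is optimal for every hypothesis that asserts the existence of certain sums, whether or not it comes from bounded domains.

\begin{cor}
Let $\mathcal K$ be any family of sets of computations, each of one type. If some generic algorithm answers $Q$ on all weightings for which every member of $\mathcal K$ is summable, then so does the pruning procedure.
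\end{cor}
\begin{proof}
Suppose that pruning fails on such a weighting, and apply Lemma~\ref{lem:lower} to $I=\Irr$. Each $K\in\mathcal K$ meets $I$, and hence $J$, in a finite set by Lemma~\ref{lem:irr}(2). So every $K$ is summable over $\cS_J$, where the algorithm fails.
\end{proof}

For a single type and finite $\Sigma$, it does not help to inspect the implementation of the semiring.

\begin{prop}
Let $\Sigma$ be finite and not unavoidable for $\{\tau\}$ in $\cP$. No Turing machine always computes $\delta(\tau)$ from a weighting and programs for the operations and equality of an idempotent indexed semiring whose domains indexed by $\Sigma$ are finite.
\end{prop}
\begin{proof}
By the proof of Lemma~\ref{lem:thin}, some $I=I_B$ is not thin. This set is decidable. If it has infinitely many members of type $\tau$, then $\delta(\tau)$ does not exist in $\cS_I$. Otherwise, for each $n$ we can find by search a computation $\pi_n\notin I$ of type $\tau$ whose factors of length at most $n$ lie in $I$.

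Given a machine $M$, obtain $J$ from $I$ by adding the factors of $\pi_n$ if $M$ halts after exactly $n$ steps, and adding nothing if $M$ does not halt. To decide whether $\rho\in J$, it suffices to run $M$ for $|\rho|$ steps. So programs for $\cS_J$ and its weighting can be computed from $M$. The finite set $\delta(\tau)$ is contained in $I$ if and only if $M$ does not halt.
\end{proof}

Minamide also considers semirings with conversion functions $D_\sigma\to D_{\sigma'}$ for $\sigma\le\sigma'$, where $u/v\le uz/vz$ and $\top$ is the greatest element. His main theorem does not use them, and neither do we. They can be added to $\cS_I$: let $D_\sigma$ consist of the finite sets of words in $I^1$ with signatures at most $\sigma$, and convert by inclusion. This is well defined because multiplication of signatures is monotone~\cite[Section~3]{Min}. Hence Theorem~\ref{thm:main} also holds for semirings with conversions, provided that $uz/vz\in\Sigma$ and $u\ne\eps$ imply $u/v\in\Sigma$.

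\section{Conditions Independent of the Pushdown System}\label{sec:all}
Local boundedness works for every pushdown system over $\Gamma$. We determine all sets of signatures with this property.

\begin{defi}
A \emph{cut} of a word $w$ is a factorization $w=w'w''$, identified with the number $|w'|$. It is \emph{covered} by $\Sigma$ if, for every $\gamma\in\Gamma$,
\[
\gamma/y\in\Sigma\text{ for some suffix $y$ of $w'$,}\quad\text{or}\quad
\gamma z/\eps\in\Sigma\text{ for some prefix $z$ of $w''$.}
\]
Here $y$ and $z$ may be empty. The set $\Sigma$ is \emph{covering} if, for every $N$, all sufficiently long words have $N$ consecutive covered cuts.
\end{defi}

The condition is simpler for finite $\Sigma$. Let $k\ge1$ bound the lengths of the words in its signatures. Then $\Sigma$ is covering if and only if, for each $\gamma$, at least one of the following holds.
\begin{itemize}
\item Every word of length $k$ has a suffix $y$ with $\gamma/y\in\Sigma$.
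\item Every word of length $k$ has a prefix $z$ with $\gamma z/\eps\in\Sigma$.
\end{itemize}
Indeed, under this condition every cut with at least $k$ letters on each side is covered. If both statements fail for some $\gamma$, with counterexamples $w_1$ and $w_2$, then the cuts $k,3k,5k,\dots$ of $(w_1w_2)^n$ are not covered.

\begin{thm}\label{thm:back}
The following are equivalent for any set $\Sigma$ of signatures.
\begin{enumerate}
\item $\Sigma$ is covering and, for each $\gamma\in\Gamma$, contains $\gamma/\eps$ or $\gamma/\gamma$.
\item $\Sigma$ is unavoidable for $\Qpre$ in every pushdown system over $\Gamma$.
\item For every weighted pushdown system over a $\Sigma$-bounded idempotent indexed semiring, saturation terminates with $E(p,\gamma,q)=\delta(p,\gamma/\eps,q)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:forw}
The following are equivalent for any set $\Sigma$ of signatures.
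\begin{enumerate}
\item $\Sigma$ is covering and contains $\gamma/\gamma$ for each $\gamma\in\Gamma$.
\item $\Sigma$ is unavoidable for $\Qpost$ in every pushdown system over $\Gamma$.
\item $\Sigma$ is unavoidable for every query in every pushdown system over $\Gamma$.
\end{enumerate}
\end{thm}

The set $\{\gamma/\eps\mid\gamma\in\Gamma\}$ covers every cut, so Theorem~\ref{thm:back} contains Minamide's theorem. Both theorems apply to the set of all $\gamma/\gamma$ together with all $u/\eps$ with $|u|=k$, or together with all $\gamma/v$ with $|v|=k$. The next example shows that the new cases cannot be reduced to local boundedness by passing to a subsemiring.

\begin{exa}
Call a subset of $\mathbb Z^2$ \emph{closed} if it includes every horizontal or vertical line that it meets in two points. Closure commutes with translations. Hence the closed sets form an idempotent semiring under the closure of the union and the closure of the Minkowski sum.

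Let $\Gamma=\{a,b\}$. Let $D_{a/b}$ and $D_{a/\eps}$ consist of all closed sets, $D_{a/a}$ of those inside $\mathbb Z\times\{0\}$, both $D_{b/b}$ and $D_{b/\eps}$ of those inside $\{0\}\times\mathbb Z$, and $D_{\eps/\eps}$ of those inside $\{(0,0)\}$. All other domains are $\{\varnothing\}$, and products that land in them are $\varnothing$. This indexed semiring is bounded at $a/a$, at $b/b$, and at all $u/\eps$ with $|u|=2$. So saturation always terminates over it.

Take one state and rules with the signatures $a/a$, $a/b$, $b/b$, $b/\eps$ and the weights $\{(1,0)\}$, $\{(0,0)\}$, $\{(0,1)\}$, $\{(0,0)\}$. For $i\ge0$, the set $\{(i,i)\}$ is the weight of a computation of signature $a/\eps$. The sums $\{(0,0),\dots,(n,n)\}$ form an infinite chain. Thus even the subsemiring generated by the rule weights is not locally bounded.
\end{exa}

We need one lemma for each direction of the theorems.

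\begin{lem}\label{lem:suff}
Let $\Sigma$ satisfy Theorem~\ref{thm:back}(1), and let $I$ be $\Sigma$-finite and factor-closed. Then $I$ has finitely many pop computations. If $\Sigma$ is finite, $k$ is as above, and $I$ has $H$ members with signatures in $\Sigma$, then these pop computations have depth less than $(2k+1)(H+|\Gamma|)$.
\end{lem}
\begin{proof}
Choose $\ell$ such that every word of length $\ell$ has $m$ consecutive covered cuts. Let $\Sigma_0$ be a finite subset of $\Sigma$ that contains all $u/v\in\Sigma$ with $|u|,|v|\le\ell+1$, taking $\Sigma_0=\Sigma$ if $\Sigma$ is finite. Let $H$ be the number of members of $I$ with signatures in $\Sigma_0$.

Let $\pi_n\in I$ be a pop computation of depth $n$. Choose $\pi_{n-1},\dots,\pi_0$ such that $\pi_{i-1}$ is a child of $\pi_i$, and let $\sig(\pi_i)=\gamma_i/\eps$. Write $\pi_i=\alpha_i\pi_{i-1}\omega_i$. Here $\alpha_i$ is nonempty and has a signature $\gamma_i/\gamma_{i-1}u_i$ with $|u_i|<m$, and $\omega_i$ consists of one pop computation for each letter of $u_i$. Put $\xi=u_1\cdots u_n$ and $c_i=|u_1\cdots u_i|$, so that $c_0=0$ and $c_n=|\xi|$. We have
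\[ \pi_n=\alpha_n\cdots\alpha_1\,\pi_0\,\omega_1\cdots\omega_n. \]
For $0\le c\le|\xi|$, let $\rho(i,c)$ be the factor that consists of $\alpha_i\cdots\alpha_1\pi_0$ and the pop computations for the first $c$ letters of $\xi$. If $x$ is the part of $\xi$ between the cuts $c$ and $c_i$, then
\begin{equation}\label{eq:rho}
\sig(\rho(i,c))=\begin{cases}\gamma_i/x&\text{if }c\le c_i,\\ \gamma_ix/\eps&\text{if }c\ge c_i.\end{cases}
\end{equation}
Call $i$ \emph{good} if some $\rho(i,c)$ has its signature in $\Sigma_0$. We make three observations.

\emph{There are at most $H$ good indices.} Suppose that $i<j$ and that $\rho(i,c)$ and $\rho(j,d)$ have the same signature. Then $c-c_i=d-c_j$, so $c\le d$ and $\rho(j,d)$ is longer than $\rho(i,c)$. Distinct good indices therefore give distinct members of $I$.

\emph{Any $\ell+1$ consecutive cuts of $\xi$ include $c_i$ for some good $i$.} These are the cuts of a factor of length $\ell$, and $m$ consecutive ones are covered within that factor. One of these is some $c_i$, and $i$ is good by~\eqref{eq:rho}.

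\emph{Each value is taken by at most $H+|\Gamma|$ of the $c_i$.} Consider the indices with one value of $c_i$. If $\gamma_i/\eps\in\Sigma$, assign $\pi_i$ to $i$. Otherwise $\gamma_i/\gamma_i\in\Sigma$. In that case let $j$ be the least of these indices with $\gamma_j=\gamma_i$, and, if $j<i$, assign to $i$ the factor $\alpha_i\cdots\alpha_{j+1}$ of signature $\gamma_i/\gamma_i$. At most $|\Gamma|$ indices receive nothing. The assigned computations lie in $I$ and have signatures in $\Sigma_0$, and any two differ in signature or length.

The first two observations give $|\xi|+1<(H+1)(\ell+1)$. The third then bounds $n$. If $\Sigma$ is finite, every $i$ with $k\le c_i\le|\xi|-k$ is good, and there are at most $2k$ other values of $c_i$. Hence $n+1\le H+2k(H+|\Gamma|)$.
\end{proof}

\begin{lem}\label{lem:nec}
If $\Sigma$ does not satisfy Theorem~\ref{thm:back}(1), then some one-state pushdown system over $\Gamma$ has a $\Sigma$-finite factor-closed set with infinitely many pop computations.
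\end{lem}
\begin{proof}
If $\Sigma$ contains neither $\gamma/\gamma$ nor $\gamma/\eps$, take two rules with these signatures and the set of all their computations.

Otherwise $\Sigma$ is not covering. For some $N\ge1$, there are arbitrarily long words without $N$ consecutive covered cuts. This property passes to prefixes. By K\H{o}nig's lemma, there is an infinite word $\xi$ all of whose prefixes have it. Let $c_1<c_2<\cdots$ be the positive cuts that are not covered in any prefix of $\xi$. They divide $\xi$ into words $u_1u_2\cdots$ with $1\le|u_i|\le N$. For each $i\ge1$ there is a symbol $\gamma_i$ such that $\gamma_i/y\notin\Sigma$ for all suffixes $y$ of $u_1\cdots u_i$, and $\gamma_iz/\eps\notin\Sigma$ for all prefixes $z$ of $u_{i+1}u_{i+2}\cdots$. Choose $\gamma_0$ arbitrarily.

Take one rule for each signature $\gamma/w$ with $|w|\le N+1$, and let $\alpha_i$ be the rule for $\gamma_i/\gamma_{i-1}u_i$. Let $\pi_n$ be $\alpha_n\cdots\alpha_1$ followed by the rules that pop $\gamma_0u_1\cdots u_n$ letter by letter. The $\pi_n$ are distinct pop computations. Let $I$ be the set of their factors.

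A factor made only of pop rules has a signature $u/\eps$ and length $|u|$. A factor made only of rules $\alpha_i$ has a signature $\gamma/v$ and length less than $|v|$. So each signature has finitely many factors of these two kinds. Every other factor consists of some $\alpha_i\cdots\alpha_1$ with $i\ge1$, followed by rules that pop $\gamma_0$ and a prefix of $\xi$. Its signature has the form~\eqref{eq:rho} and is not in $\Sigma$, by the choice of $\gamma_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:back}]
Lemmas~\ref{lem:suff}, \ref{lem:core}(1) and~\ref{lem:thin} show that (1) implies (2). If (1) fails, the set $I$ of Lemma~\ref{lem:nec} has infinitely many members of one type $\tau=(p,\gamma/\eps,p)$. Then $I$ is not thin for any query containing $\tau$, and $\delta(\tau)$ does not exist in $\cS_I$. So (2) and (3) fail.

It remains to derive (3) from (1). By idempotence, each entry of the table is always the weight of a finite set of pop computations of the corresponding type. If no step changes the table, induction on depth shows that the entry dominates the weights of all such computations. It then equals $\delta$. So we only have to prove termination, for any order of the steps.

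Suppose that some infinite sequence of steps changes the table at every step. There are finitely many possible choices of a rule and states. From some time $t_0$ on, only choices that recur infinitely often are made. Define a one-state system $\cP'$ over $\Gamma'=P\times\Gamma\times P$ as follows. For each recurring choice as in~\eqref{eq:step}, it has a rule of weight $\wt(r)$ and signature
\[ (p,\gamma,p_j)\,/\,(p_0,\gamma_1,p_1)\cdots(p_{j-1},\gamma_j,p_j). \]
For each $X\in\Gamma'$, it also has a rule of signature $X/\eps$ whose weight is $E(X)$ at time $t_0$.

Let $\varphi:\Gamma'\to\Gamma$ be the projection. The weights of $\cP'$ lie in the indexed semiring with $D'_{u/v}=D_{\varphi(u)/\varphi(v)}$ and $D'_\top=\{0\}$. Its multiplication is inherited, since $\varphi$ preserves every product of signatures that is not $\top$. This semiring is bounded on $\varphi^{-1}(\Sigma)$. The set $\varphi^{-1}(\Sigma)$ satisfies (1), because a cut of $w$ is covered whenever the same cut of $\varphi(w)$ is. By Lemmas~\ref{lem:irr} and~\ref{lem:suff}, the computations of $\cP'$ of signature $X/\eps$ have a sum $e(X)$.

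After time $t_0$, the entry $E(X)$ is the weight of a finite set of these computations, so $E(X)\sqsubseteq e(X)$. Each choice recurs, so by induction on depth the weight of each of these computations is eventually below $E(X)$. As $e(X)$ is a finite sum, the table eventually equals $e$ and stays there. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forw}]
Assume (1), and let $I$ be $\Sigma$-finite and factor-closed. By Lemma~\ref{lem:suff}, $I$ has finitely many pop computations, and hence finitely many stairs. Let $L$ bound the lengths of its members with signatures $\gamma/\gamma$. In a level computation with at least $|\Gamma|(L+1)$ stairs, some symbol $\gamma$ is the stack content at $L+2$ endpoints of stairs. This gives a factor of signature $\gamma/\gamma$ that is longer than $L$. Hence $I$ has finitely many level computations, and (3) follows from Lemmas~\ref{lem:core}(2) and~\ref{lem:thin}.

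Clearly (3) implies (2). Assume (2). Since $\Qpost$ contains the types $(p,\gamma/\eps,q)$, Lemmas~\ref{lem:thin} and~\ref{lem:nec} show that $\Sigma$ is covering. If $\gamma/\gamma\notin\Sigma$, take one state and a single rule of that signature. The set of all computations is $\Sigma$-finite and not thin for $\Qpost$, contrary to Lemma~\ref{lem:thin}.
\end{proof}

Pruning enumerates computations and is not meant to be efficient. For backward analysis it can be replaced by Kleene iteration. Put $E_0=0$, and let $E_{t+1}(p,\gamma,q)$ be the sum of the products~\eqref{eq:step}, evaluated in $E_t$, over all choices that contribute to this entry.

\begin{cor}
Let $\Sigma$ satisfy Theorem~\ref{thm:back}(1). Over a $\Sigma$-bounded indexed semiring, idempotent or not, $E_t(p,\gamma,q)=\delta(p,\gamma/\eps,q)$ for all large $t$. If $\Sigma$ is finite and its domains have height at most $h$, this holds for
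\[ t\ge(2k+1)\bigl(h\,|P|^2\,|\Sigma|+|\Gamma|\bigr). \]
\end{cor}
\begin{proof}
By Lemma~\ref{lem:fact}(2), each entry of $E_t$ is the weight of the set of pop computations of its type and of depth less than $t$. Apply Lemma~\ref{lem:suff} to $\Irr$, and use Lemma~\ref{lem:irr}(3) and (4).
\end{proof}

\section{Application to Forward Reachability Analysis}\label{sec:app}
We represent the forward answers by a finite automaton, and then determine when they exist over a locally bounded semiring.

\subsection{A Forward Automaton}
Suppose that $\delta(p,\gamma/\beta,q)$ exists for all $p,\gamma,\beta,q$. This holds, for example, over a semiring bounded on a set as in Theorem~\ref{thm:forw}. By Lemmas~\ref{lem:irr}(2) and~\ref{lem:core}(2), pruning answers every query, so we can compute the following automaton.

Its states are the pairs in $P\times\Gamma$. From $(p,\gamma)$ to $(q,\beta)$ there is a transition with label $\eps$ and weight $\delta(p,\gamma/\beta,q)$. For each word $y$ with $0<|y|<m$, there is also a transition with label $y$ and weight
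\[
\bigoplus_{r\,:\,\tup{p,\gamma}\hookrightarrow\tup{p',x\beta y}}\wt(r)\otimes\delta(p',x/\eps,q)\ \in D_{\gamma/\beta y}.
\]
For $x=\eps$, the second factor is read as $1$ if $p'=q$ and as $0$ otherwise. The state records the top symbol, so no weight has to be split.

\begin{prop}
$\delta(p,\gamma/\beta v,q)$ is the sum of the weights of the nonempty paths from $(p,\gamma)$ to $(q,\beta)$ that have no two consecutive $\eps$-transitions and whose labels $y_1,\dots,y_j$ satisfy $y_j\cdots y_1=v$. The weight of a path is the product of its transition weights in path order.
\end{prop}
\begin{proof}
There are finitely many such paths. Factor a computation of the given type into stairs, and merge each maximal block of level stairs. By Lemma~\ref{lem:fact}(3), the computations then correspond bijectively to the paths together with a choice of one piece for each transition. A piece is a level computation for an $\eps$-transition and a stair for any other transition. Each transition weight is the weight of every sufficiently large finite set of its pieces. By distributivity, the sum over paths is the weight of arbitrarily large finite sets of computations of the given type. It therefore equals $\delta$.
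\end{proof}

\subsection{Locally Bounded Semirings}
In an idempotent indexed semiring, call $a\in D_{\gamma/\gamma}$ \emph{stable} if $a^{n+1}\sqsubseteq a\oplus\cdots\oplus a^n$ for some $n\ge1$.

\begin{prop}\label{prop:stable}
Let $\cS$ be idempotent and locally bounded or, more generally, bounded on a set as in Theorem~\ref{thm:back}(1). Then $\delta$ exists on $\Qpost$ for every weighted pushdown system over $\cS$ if and only if every element of every $D_{\gamma/\gamma}$ is stable. In that case the forward automaton can be computed.
\end{prop}
\begin{proof}
For necessity, take one state and one rule of signature $\gamma/\gamma$ and weight $a$.

For sufficiency, note that by idempotence a set is summable exactly when the weight of some finite subset dominates the weights of all its members. This property is preserved by finite unions and by concatenation. Let $K$ be a summable set of type $(p,\gamma/\gamma,p)$, with witness $K_0$ and sum $a$. Choose $n$ with $a^{n+1}\sqsubseteq t$, where $t=a\oplus\cdots\oplus a^n$. Then $a\otimes t\sqsubseteq t$, so $t$ dominates all positive powers of $a$. As $t$ is the weight of $K_0\cup\cdots\cup K_0^n$, the set $K^+$ is summable.

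The pop computations of each type are summable by Theorem~\ref{thm:back}, and hence so are the level stairs of each type. Regard these sets of stairs as edges of a graph on $P\times\Gamma$. The level computations are given by its nonempty paths. Kleene's construction obtains them from the edges by finite unions, concatenations, and the operation $K\mapsto K^+$ on sets of loops at one vertex. So $\delta$ exists for all level types, which is the assumption of the previous subsection.
\end{proof}

This settles forward analysis for the four applications in~\cite[Section~7]{Min}. The semirings for local variables, conditional pushdown systems and pushdown systems with stack manipulation have finite domains, so the forward automaton can be computed for all three. Only the second of them allows the splitting of weights required there.

For well-structured pushdown systems~\cite{CO}, the forward sums need not exist. The rule that increments a stack symbol from $\mathbb N$ is translated to the weight $a(x)=\{y\mid y+1\ge x\}$. Its powers are $a^n(x)=\{y\mid y+n\ge x\}$. Thus $0$ belongs to $a^{n+1}(n+1)$ but to no $a^i(n+1)$ with $i\le n$, and $a$ is not stable.

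\section{Related Work}
Backward and forward saturation over bounded idempotent semirings are due to Reps et al.~\cite{RSJM}. The framework of indexed semirings and local boundedness is that of Minamide~\cite{Min}, whose theorem is the closest earlier result. For pushdown systems with stack manipulation, Song et al.~\cite{SMPZ} gave a forward procedure by a direct construction.

Other work replaces boundedness by assumptions on multiplication. K\"uhnrich et al.~\cite{KSSK} detect divergence in totally ordered semirings whose multiplication preserves inequality. Nevatia and Basin~\cite{NB} compute exact summaries over pumping semirings by acceleration. Acceleration can reach suprema that are not finite sums, so it falls outside our lower bound. Stability is studied by \'Esik and Kuich~\cite{EK} under the name of local closedness. Abo Khamis et al.~\cite{ANPSW} show that it makes polynomial iteration converge over commutative semirings; see Frisk et al.~\cite{FIK} for convergence rates. M\"orbitz and Vogler~\cite{MV} prove termination for closed weighted tree grammars over multioperator monoids. The gap between convergence and its detection, seen in Example~\ref{exa:two}, is studied for incremental computation by Yang et al.~\cite{YCR}. We know of no earlier characterization of the sets of domains whose boundedness suffices.

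Several of our tools are borrowed. The factor-closed set of irreducible words, and the passage to the monomial structure that it defines, are standard in the theory of noncommutative Gr\"obner bases; see Bergman~\cite{Ber}. The factorization into stairs is familiar from pushdown games~\cite{LMS}. Our decidability proof relies on the theory of regular cost functions~\cite{Col,CL}.

\section{Conclusions}
We have characterized the boundedness hypotheses under which a weighted pushdown system over an indexed semiring can be analyzed by semiring operations and equality tests. One procedure succeeds under all of them, without idempotence. The hypotheses that work for all systems have an explicit description, and local boundedness is one case of it.

Three problems remain. We have not determined the complexity of deciding unavoidability, nor whether it is decidable for infinite regular sets of signatures. We have no efficient version of pruning for general queries. Finally, conversion functions may allow further sets $\Sigma$ that are not closed under deleting common suffixes, and we have not classified those.

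\appendix
\section{Proofs on Computations}\label{app:comp}

\begin{proof}[Proof of Lemma~\ref{lem:fact}]
(1) Run the computation on the stack $\gamma_1\cdots\gamma_j$. A rule shortens the stack by at most one symbol, and every $\gamma_i$ is consumed. So for each $i$ there is a first moment at which the stack has length $j-i+1$, and it is then $\gamma_i\cdots\gamma_j$. Cut at these moments. No other cuts are possible, because a pop computation empties its stack only with its last rule.

(2) Apply (1) to the part after the first rule, if it is nonempty.

(3) Run the computation on $\gamma$. The stack never becomes empty. Among the moments after the first rule, take the first one at which the stack length is least. The stack is then an untouched suffix $\beta y$ of the word pushed by the first rule, and the prefix ending there is a stair. The rest never touches $y$. It is therefore empty or has a signature $\beta/v'$ with $v'\ne\eps$, and we continue by induction. In any product of stairs, the first stair ends at the moment just described, which gives uniqueness. A stair of signature $\gamma/\beta y$ lengthens the stack by $|y|$, which gives the last claim.
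\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $\Lambda$ be the set of level factors of the computations that avoid $F$ and have types in $Q$.

Suppose that the members of $\Lambda$ have length at most $L$, and consider such a computation of signature $u/v$. Its pop factors have length at most $L+1$, so its stairs have length at most $e=1+m(L+1)$. By Lemma~\ref{lem:fact}, it consists of at most $|u|$ pop computations, at most $|v|$ stairs that are not level, and at most $|v|$ level computations. Its length is at most $|u|(L+1)+|v|(e+L)$. So $F$ prunes $Q$, and the computations can be listed once $L$ is known.

Suppose that $\Lambda$ is infinite, and let $n$ bound the lengths of the members of $F$. There are distinct $\rho_1,\rho_2,\dots\in\Lambda$ of length at least $n$ that agree in their type, their first $n$ rules and their last $n$ rules. Let $\alpha\rho_1\omega$ avoid $F$ and have a type $\tau\in Q$. Each $\alpha\rho_i\omega$ has type $\tau$. Its factors of length at most $n$ occur in $\rho_i$ or in $\alpha\rho_1\omega$, so it avoids $F$. Thus $F$ does not prune $Q$.

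Finally, $\Lambda$ is effectively context-free. On input $\rho$, a pushdown automaton pushes a guessed word $u$, simulates $\alpha\rho\omega$ for guessed $\alpha$ and $\omega$, and pops the remaining word $v$. Marks on the stack verify that all of $u$ is consumed and that $\rho$ is level. The finite control verifies that $F$ is avoided and that the type lies in $Q$. Finiteness of a context-free language is decidable, and a finite context-free language can be listed.
\end{proof}

\section{Deciding Unavoidability}\label{app:dec}
Cost monadic logic extends monadic second-order logic (MSO) by atoms $|Z|\le N$, which may occur only positively~\cite{Col}. A sentence defines the function that maps a structure to the least $N$ for which it holds, or to $\infty$ if there is none. We use the following result.

\begin{thm}[Colcombet and L\"oding~\cite{CL}]\label{thm:cl}
Given sentences of cost monadic logic that define functions $f$ and $g$ on the finite trees over a finite ranked alphabet, it is decidable whether $g$ is bounded on every set of trees on which $f$ is bounded.
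\end{thm}

Let $\Sigma$ be finite. It then suffices to consider constant functions $B$. By Lemma~\ref{lem:test}, and because $F_{B,n}$ grows with $n$, the set $\Sigma$ fails to be unavoidable if and only if the following holds.
\begin{quote}
$(*)$ There is a $B$ such that, for every $n$, some computation with type in $Q$ avoids $F_{B,n}$ and has a level factor longer than $n$.
\end{quote}
To apply Theorem~\ref{thm:cl}, we must separate the short factors from the long ones without counting.

A \emph{$\sigma$-interval} of a computation is an interval $[i,j]$ of positions whose factor has the signature $\sigma$. A \emph{marking} consists of two sets of positions $X_\sigma$ and $Y_\sigma$ for each $\sigma\in\Sigma$. For $\sigma\in\Sigma$, a $\sigma$-interval $[i,j]$ is \emph{selected} if $i\in X_\sigma$ and there is no $j'\in Y_\sigma$ with $j'<j$ such that $[i,j']$ is a $\sigma$-interval. Otherwise it is \emph{unselected}. For a marked computation with type in $Q$, define two numbers, with $\max\varnothing=0$ and $\min\varnothing=\infty$.
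\begin{itemize}
\item $f$ is the greatest length of a selected interval.
\item $g$ is the smaller of the least length of an unselected interval and the greatest length of a level factor.
\end{itemize}

\begin{lem}\label{lem:mark}
$(*)$ holds if and only if $g$ is unbounded on some set of marked computations on which $f$ is bounded.
\end{lem}
\begin{proof}
If $f\le B$ and $g>n$, the computation avoids $F_{B,n}$ and has a level factor longer than $n$. This proves one direction.

Conversely, take a computation as in $(*)$ with $n\ge2B$, and call an interval \emph{short} if its length is at most $B$. Let $X_\sigma$ be the set of first positions of short $\sigma$-intervals. For $i\in X_\sigma$, let $e_\sigma(i)$ be the last position of the longest short $\sigma$-interval that starts at $i$. Put $Y_\sigma=\{e_\sigma(i)\mid i\in X_\sigma\}$.

A $\sigma$-interval $[i,j]$ that is not short is unselected, since either $i\notin X_\sigma$ or $e_\sigma(i)<j$. Suppose that a short $\sigma$-interval $[i,j]$ is unselected. Then there is $j'=e_\sigma(i')<j$ such that $[i,j']$ is a $\sigma$-interval. Let $\sigma'$ be the signature of $[j'+1,j]$. Comparing $[i,j']$ with $[i,j]$ gives $\sigma\cdot\sigma'=\sigma$. Hence $[i',j]$ is also a $\sigma$-interval. Its length is at most $2B\le n$, so it is short because $F_{B,n}$ is avoided. This contradicts the definition of $e_\sigma(i')$.

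Thus the selected $\sigma$-intervals are exactly the short ones, and $f\le B$ and $g>n$.
\end{proof}

It remains to define $f$ and $g$ on trees. Represent a computation of signature $u/v$ by an ordered forest whose nodes are occurrences of stack symbols. The roots are the symbols of $u$. A node consumed by a rule is labelled with that rule and its marks, and its children are the symbols pushed by the rule. Unconsumed nodes are leaves. The positions of the computation are the consumed nodes in preorder.

A forest with these local properties represents a computation exactly when the consumed nodes form an initial segment of the preorder that contains the last root, and consecutive rules have matching states. Consider an interval $Z$ of positions. The word it pops is spelled by the nodes in $Z$ that have no parent in $Z$. The word it pushes is spelled by the nodes outside $Z$ that have a parent in $Z$. Both are read in preorder. Hence MSO can express that a forest represents a marked computation with type in $Q$, and that an interval is level, selected or unselected.

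Encode forests as binary trees in the usual way. The inequality $f\le N$ says that every selected interval $Z$ has $|Z|\le N$. The inequality $g\le N$ says that some unselected interval $Z$ has $|Z|\le N$, or that every level interval $Z$ has $|Z|\le N$. Both are sentences of cost monadic logic. Adding an MSO disjunct, we make both functions $0$ on trees that do not represent a marked computation with type in $Q$. By Lemma~\ref{lem:mark} and Theorem~\ref{thm:cl}, $(*)$ is decidable. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
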